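\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\ex}{\operatorname{ex}}

\title{On the exact decomposition threshold for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $F$-decomposition of a graph $G$ is a partition of $E(G)$ into copies of $F$. Let $G$ be a large $n$-vertex graph satisfying the necessary divisibility conditions. We prove that, for every bipartite $F$, minimum degree $(2n-1)/3$ forces an $F$-decomposition. For arbitrary $F$, minimum degree $(1-1/(\chi(F)+1))n+O(1)$ suffices, provided we are above the threshold for approximate decompositions. These results remove a linear error term from a theorem of Glock, K\"uhn, Lo, Montgomery and Osthus, and are best possible up to the additive constant for every chromatic number. We also show that a bounded error term is not always attainable. If $F$ is connected and bipartite with coprime degrees, then the threshold is $n/2$ plus a term whose order is given by a Tur\'an number. For example, the threshold for $K_{3,4}$ is $n/2+\Theta(\sqrt n)$.
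\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a fixed graph with at least two edges and no isolated vertices. An \emph{$F$-decomposition} of a graph $G$ is a partition of $E(G)$ into copies of $F$. If one exists, then $G$ is \emph{$F$-divisible}: $e(F)$ divides $e(G)$, and the greatest common divisor $\gcd(F)$ of the degrees of $F$ divides every degree of $G$. Wilson~\cite{W} proved the converse for large complete graphs. The \emph{exact decomposition threshold} $\delta(n,F)$ is the least integer $d$ such that every $F$-divisible $n$-vertex graph of minimum degree at least $d$ has an $F$-decomposition.

Following Barber, K\"uhn, Lo and Osthus~\cite{BKLO}, the leading term $\delta_F:=\limsup\delta(n,F)/n$ was studied by Glock, K\"uhn, Lo, Montgomery and Osthus~\cite{GKLMO}. Their results use two parameters. The \emph{approximate threshold} $\delta_F^{0+}$ is the infimum of all $\delta$ such that every $n$-vertex graph of minimum degree at least $\delta n$ has edge-disjoint copies of $F$ covering all but $o(n^2)$ edges. It is at most the fractional decomposition threshold, and it is zero for bipartite $F$. For bipartite $F$, let $\tau(F)$ be the greatest common divisor of the numbers $e(F[X])$, taken over all $X\subseteq V(F)$ for which the neighbours of $X$ outside $X$ form an independent set.

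\begin{theorem}[\cite{GKLMO}]\label{thm:old}
Every graph $F$ satisfies $\delta_F\le\max\{\delta_F^{0+},1-1/(\chi(F)+1)\}$. If $F$ is connected and bipartite, then $\delta_F=2/3$ when $\tau(F)>1$ and $\delta_F=1/2$ when $\tau(F)=1$.
\end{theorem}

Bounds without a linear error term have been obtained for particular graphs. Yuster~\cite{Ytree} treated trees. Taylor~\cite{T} proved that $2n/3-1$ suffices for $C_4$ and that $n/2$ suffices for even cycles of length at least eight. Delcourt and Postle~\cite{DP} recently proved Nash-Williams' conjecture that $3n/4$ suffices for triangles. Further exact results are asked for in \cite{GKLMO}, and the survey~\cite{GKO} raises the question for general bipartite graphs. Our first two theorems apply to all bipartite graphs and to all graphs, respectively.

\begin{theorem}\label{thm:bip}
For every bipartite graph $F$ there is an $n_0$ such that every $F$-divisible graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge(2n-1)/3$ has an $F$-decomposition. If $\tau(F)>1$, then $\delta(n,F)=2n/3+O(1)$.
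\end{theorem}

\begin{theorem}\label{thm:all}
For every graph $F$ and every $\eps>0$ there are $C$ and $n_0$ such that every $F$-divisible graph $G$ on $n\ge n_0$ vertices with
$$\delta(G)\ge\max\Big\{(\delta_F^{0+}+\eps)n,\ \Big(1-\frac1{\chi(F)+1}\Big)n+C\Big\}$$
has an $F$-decomposition.
\end{theorem}

For perfect $F$-tilings, K\"uhn and Osthus~\cite{KO} showed that the minimum degree threshold is always within a constant of a linear function of $n$. The results above suggest that the same might be true for decompositions. This is false, and we determine the order of the second term for every connected bipartite $F$ with $\gcd(F)=1$. Let
$$\cE_F:=\{F\setminus Y: Y\subseteq V(F)\text{ spans exactly one edge}\},$$
where isolated vertices are discarded. Let $\ex(n,\cE_F)$ be the maximum number of edges in an $n$-vertex graph containing no member of $\cE_F$ (and $0$ if some member is empty).

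\begin{theorem}\label{thm:coprime}
Let $F$ be a connected bipartite graph with $\gcd(F)=1$. Then
$$\delta(n,F)=\begin{cases}n/2+O(1)&\text{if $\cE_F$ contains a forest},\\ n/2+\Theta(\ex(n,\cE_F)/n)&\text{otherwise.}\end{cases}$$
\end{theorem}

We have $\tau(K_{s,t})=\gcd(s,t)$ (see~\cite{GKLMO}) and $\cE_{K_{s,t}}=\{K_{s-1,t-1}\}$. So these theorems cover all complete bipartite graphs.

\begin{cor}
Let $1\le s\le t$ and $t\ge2$. Then
$$\delta(n,K_{s,t})=\begin{cases}2n/3+O(1)&\text{if }\gcd(s,t)>1,\\ n/2+O(1)&\text{if $\gcd(s,t)=1$ and $s\le2$},\\ n/2+\Theta(\ex(n,K_{s-1,t-1})/n)&\text{if $\gcd(s,t)=1$ and $s\ge3$}.\end{cases}$$
\end{cor}

In the last case the second term has order $n^{1/2}$ for $s=3$ and $n^{2/3}$ for $s=4$ (see~\cite{FS}). In general, finding its order is equivalent to the Zarankiewicz problem for $K_{s-1,t-1}$.

\subsection{Extremal graphs}
The next proposition gives the lower bounds in Theorems~\ref{thm:bip} and~\ref{thm:coprime}. It also shows that Theorem~\ref{thm:all} is tight, up to the value of $C$, for every chromatic number.

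\begin{prop}\label{prop:lower}
\begin{enumerate}[\rm(i)]
\item If $F$ is bipartite and $\tau(F)>1$, then $\delta(n,F)\ge2n/3-O(1)$.
\item For each $\chi\ge3$ there is a $\chi$-chromatic graph $F$ with $\delta_F^{0+}\le1-1/\chi$ such that $\delta(n,F)\ge(1-1/(\chi+1))n-O(1)$ for infinitely many $n$.
\item If $F$ is connected and bipartite and $\gcd(F)=1$, then $\delta(n,F)\ge n/2-O(1)$. If moreover $\cE_F$ contains no forest, then $\delta(n,F)\ge n/2+\Omega(\ex(n,\cE_F)/n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M:=2e(F)$, which is a multiple of $\gcd(F)$.

(i) We use the three-part construction of \cite{BKLO,GKLMO,T}. Write $n=3N+s$ with $M\mid N$ and $0\le s<3M$. Choose $k\equiv-s\pmod M$ with $N-M-1\le k\le N-2$. Take $k$-regular graphs on two disjoint $N$-sets $A$ and $C$, and join $A\cup C$ completely to an independent set $B$ of size $N+s$. Fix an edge $aa'$ in $A$, distinct $b,b'\in B$ and a non-edge $cc'$ in $C$. Delete a $K_{M,M}$ between $A$ and $B$ which contains $a,a',b,b'$. This graph is $F$-divisible, and it remains so when we replace $aa',bc,c'b'$ by $a'b,cc',b'a$. Now $e(A)=kN/2-1\equiv-1\pmod{\tau(F)}$. But every copy of $F$ has a multiple of $\tau(F)$ edges in $A$, since $B$ is independent.

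(ii) Let $F$ be complete $\chi$-partite, with two classes of size $2s$ and all others of size $2$, where $s$ is large. Take a complete graph with $\chi+1$ parts $V_i$ of equal size divisible by $M$. Delete a $K_{M,M}$ between $V_1,V_2$ and another between $V_3,V_4$. Restore one edge $v_1v_2$, $v_3v_4$ from each, where $v_i\in V_i$, and delete $v_2v_3$ and $v_4v_1$. The result is $F$-divisible and $e(V_1,V_2)$ is odd. In a copy of $F$, each $V_i$ meets at most one class of $F$, so at most one class is split. Hence every copy has an even number of edges between $V_1$ and $V_2$.

To bound $\delta_F^{0+}$ we follow Bryant, Dukes, Horsley, Maenhaut and Montgomery~\cite{BDHMM}. Let $K^*$ be $K_\chi$ with each edge weighted by the number of edges between the corresponding classes of $F$. By \cite[Theorem~1.3]{BDHMM}, a graph which is a non-negative combination of copies of $K^*$ can be covered, up to $o(n^2)$ edges, by edge-disjoint copies of $F$. If $\delta(G)\ge(1-1/\chi)n$, then each edge $e$ lies in $t_e=\Theta_\chi(n^{\chi-2})$ copies of $K_\chi$. In each of these copies give $e$ weight $1/t_e$. The resulting weighted cliques sum to $G$, and the ratios between their weights are bounded in terms of $\chi$. As $s\to\infty$, the permuted copies of $K^*/(4s^2)$ tend to the unit vectors. So for large $s$ each weighted clique is a non-negative combination of them.

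(iii) For the first bound, take two nearly equal disjoint cliques. Delete $O(1)$ edges so that $e(F)$ divides the total number of edges but not the number in either component.

Now suppose that every member of $\cE_F$ contains a cycle, so $\ex(n,\cE_F)\ge n^{1+\Omega(1)}$. Take an extremal graph. By deleting $O(1)$ vertices we may assume that every connected graph on at most $|F|$ vertices either does not occur or has $|F|$ vertex-disjoint copies. Then every member of $\cE_F$ has a component which does not occur. Pass to a subgraph of minimum degree $d\ge\ex(n,\cE_F)/(2n)$, and take disjoint copies of it until there are between $n$ and $2n$ vertices. This graph is still $\cE_F$-free. With high probability, a random set $A$ of $\lceil n/2+d/10\rceil$ of its vertices induces minimum degree at least $d/5$.

Join $A$ completely to a set $B$ of $n-|A|$ vertices which spans a single edge. Delete a matching of size less than $e(F)$ between $A$ and $B$ to achieve divisibility. The minimum degree is at least $n/2+d/10-2$, and the edge in $B$ lies in no copy of $F$.
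\end{proof}

\subsection{Outline of the proof}
We use iterative absorption, as developed in \cite{BKLO,GKLMO}. One covers all edges except some inside a fixed set of bounded size, having first set aside an absorber for each possible remainder. For Theorems~\ref{thm:bip} and~\ref{thm:all} the covering step is available from \cite{GKLMO}, and the problem is to find absorbers.

As in \cite{GKLMO}, we build absorbers from switchers for stars and $4$-cycles. The new point is to organise them by a calculus of signed paths of length two. For bipartite $F$, any two such paths with the same ends turn out to be interchangeable with room to spare. The exact minimum degree is needed only for a relation among three vertices, which does not depend on $F$. So no stability analysis is required. This is carried out in Section~\ref{sec:abs}.

For Theorem~\ref{thm:coprime} we follow the case distinction of \cite{T}: $G$ is an expander, or is close to bipartite, or is close to two disjoint cliques. In Section~\ref{sec:coprime} we reduce the last two cases to the first. Nearly all unwanted edges can be grouped into stars which extend to copies of $F$, and the Tur\'an number is needed for the others. Expanders are decomposed in Section~\ref{sec:exp}, using a result for bipartite host graphs from Section~\ref{sec:pair}.

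\section{Notation and tools}

We write $f:=|F|$ and $\chi:=\chi(F)$, and call a graph \emph{decomposable} if it has an $F$-decomposition. Graphs are identified with the indicator vectors of their edge sets. For sets $S,T$ which may overlap, $e(S,T)$ counts the adjacent pairs in $S\times T$. In a hierarchy $a\ll b$, the constant $a$ is sufficiently small in terms of $b$ and $F$. We use the Chernoff and Azuma inequalities without further comment.

Convexity gives the following fact. If $k$ is large in terms of $t$ and $\gamma$, then among any $k$ subsets of an $n$-set, each of size at least $\gamma n$, some $t$ have at least $(\gamma/2)^tn$ elements in common. We also need Erd\H os' extension of the K\H ov\'ari--S\'os--Tur\'an theorem.

\begin{lemma}[\cite{E}]\label{lem:box}
Let $1/s\ll\gamma,1/k,1/t$, and let $X_1,\dots,X_k$ be sets of size at least $s$. Every subset of $X_1\times\dots\times X_k$ of density at least $\gamma$ contains a product of $k$ pairwise disjoint $t$-sets.
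\end{lemma}

In particular, if $F$ is bipartite, removing copies of $F$ greedily from any $n$-vertex graph leaves $o(n^2)$ edges.

A \emph{$(\delta,\mu,m)$-vortex} in $G$ is a sequence $V(G)=U_0\supseteq\dots\supseteq U_\ell$ with $|U_i|=\lfloor\mu|U_{i-1}|\rfloor$ and $|U_\ell|=m$, in which each vertex of $U_{i-1}$ has at least $\delta|U_i|$ neighbours in $U_i$. The next statement consists of Lemmas~4.3 and~5.1 of \cite{GKLMO}, together with the bound $1-1/\chi$ proved there for the threshold for covering the edges at a vertex.

\begin{lemma}[\cite{GKLMO}]\label{lem:vortex}
Let $1/m'\ll\mu,1/f$ and $\delta_0:=\max\{\delta_F^{0+},1-1/\chi\}$. Let $G$ have $n\ge m'$ vertices.
\begin{enumerate}[\rm(i)]
\item If $\delta(G)\ge\delta n$, then $G$ has a $(\delta-\mu,\mu,m)$-vortex with $\lfloor\mu m'\rfloor\le m\le m'$.
\item Suppose $G$ is $F$-divisible, $\delta(G)\ge(\delta_0+3\mu)n$, and $U_0,\dots,U_\ell$ is a $(\delta_0+4\mu,\mu,m)$-vortex with $m\ge\lfloor\mu m'\rfloor$. Then $G-H$ is decomposable for some $H\subseteq G[U_\ell]$.
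\end{enumerate}
\end{lemma}

Finally, we record the usual greedy embedding argument.

\begin{lemma}\label{lem:greedy}
Let $1/n\ll\xi\ll\beta,1/f$, and let $J$ have at most $n$ vertices. Consider a set of tasks, each of which has a non-empty set of roots in $J$ and asks for a subgraph of $J$ on at most $f$ vertices. Suppose each vertex is a root of at most $\xi n$ tasks. Suppose also that each task can be carried out after deleting any subgraph of maximum degree at most $\beta n$ and any $\beta n$ vertices other than its roots. Then the tasks can be carried out edge-disjointly, using a subgraph of maximum degree at most $\beta n$.
\end{lemma}

\begin{proof}
There are at most $\xi n^2$ tasks. Carry them out in turn, avoiding non-root vertices which have already been used $\sqrt\xi n$ times. There are at most $f\sqrt\xi n$ such vertices, and the used edges always have maximum degree at most $3f\sqrt\xi n$.
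\end{proof}

\section{Absorbers}\label{sec:abs}

An \emph{absorber} for $H$ is a graph $A$, edge-disjoint from $H$, such that $A$ and $A\cup H$ are decomposable. Given edge-disjoint graphs $P,Q$, a \emph{switcher} for $P-Q$ is a graph $T$, edge-disjoint from both, such that $T\cup P$ and $T\cup Q$ are decomposable.

Our constructions have boundedly many steps. At each step, $W$ denotes a bounded set containing all vertices used so far. An edge is \emph{new} if it has an end outside $W$. After each step we add the vertices just used to $W$.

\subsection{Building absorbers from cherries}
A \emph{cherry} $xyz$ is a path of length two, regarded as the vector $xy-yz$. Its \emph{negative edge} is $yz$ and its \emph{type} is the symbol $(x,z)$. Types are added formally, subject to $(z,x)=-(x,z)$. Put
$$\triangle(x,y,z):=(x,y)+(y,z)+(z,x).$$
We consider the following operations. Each must use a number of vertices bounded in terms of $F$ alone, and all edges which it introduces must be new.
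\begin{enumerate}[(O1)]
\item Given distinct $v,v'$ and $u\in V(F)$, find $d_F(u)$ cherries of type $(v,v')$ with distinct middle vertices, and a switcher for their sum.
\item Given distinct $x,y,z$, find a list of cherries with distinct negative edges, whose sum is zero and whose total type is $\triangle(x,y,z)$.
\item Given distinct cherries $vyv'$ and $vy'v'$, find distinct common neighbours $y=y_0,y_1,\dots,y_k=y'$ of $v,v'$, with $y_1,\dots,y_{k-1}\notin W$, and a switcher for each $vy_iv'-vy_{i+1}v'$. The switchers must be edge-disjoint from each other and from these cherries.
\end{enumerate}

\begin{lemma}\label{lem:abs}
Let $H\subseteq G[W]$ be $F$-divisible. Suppose that at every step we can perform {\rm(O1)--(O3)}, find a copy of $F$ outside $W$, and find a common neighbour outside $W$ for any two vertices. Then $H$ has an absorber with no edge inside the initial set $W$. Its size and the number of steps are bounded in terms of $F$ and $|H|$.

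If $G$ is bipartite, it suffices that {\rm(O1)}, {\rm(O2)} and common neighbours are available for vertices in the same class.
\end{lemma}

\begin{proof}
Find a decomposable graph $H'$ outside $W$ with $e(H')=e(H)$. Pair the edges of $H$ with those of $H'$. For a pair $xy\in H$, $x'y'\in H'$, choose a common neighbour $b\notin W$ of $y$ and $x'$. (In the bipartite case, label the ends so that $y$ and $x'$ lie in the same class.) The cherries $xyb$, $ybx'$ and $bx'y'$ sum to $xy-x'y'$. Let $\mathcal C$ be the list of all these cherries.

We shall modify $\mathcal C$ and collect switchers $T_j$ for vectors $P_j-Q_j$, maintaining two properties:
\begin{enumerate}[(a)]
\item $H-H'=\sum_{c\in\mathcal C}c+\sum_j(P_j-Q_j)$;
\item $H$, the graphs $T_j$, the graphs $Q_j$ and the negative edges of the cherries in $\mathcal C$ are pairwise edge-disjoint.
\end{enumerate}
These hold initially. They are preserved when we add a list given by (O2). They are also preserved when we add the cherries given by (O1), if we record the switcher with $P_j-Q_j$ equal to minus their sum.

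A cherry of type $(x,z)$ has signed degree $1$ at $x$, $-1$ at $z$ and $0$ elsewhere. Fix a vertex $o$ (one in each class, in the bipartite case). Modulo the expressions $\triangle(x,z,o)$, we have $(x,z)=(x,o)-(z,o)$. So by (a) the total type of the initial list is congruent to
$$\sum_{x\ne o}\big(d_H(x)-d_{H'}(x)\big)(x,o).$$
Each coefficient is divisible by $\gcd(F)$, and is therefore an integer combination of the degrees of $F$. Both (O1) and (O2) can be used with either sign. So boundedly many applications of them make the total type of $\mathcal C$ zero.

Now $\mathcal C$ splits into pairs $vyv'$, $v'y'v$. If $y=y'$, delete the pair. Otherwise apply (O3), and add both $vy_iv'$ and $v'y_iv$ to the list for $0<i<k$. Then, for $0\le i<k$, remove $vy_iv'$ and $v'y_{i+1}v$ and record the switcher for their sum. This preserves (a) and (b).

When $\mathcal C$ is empty, let $A:=\sum_j(T_j+Q_j)$. By (b), $A$ and $A+H$ are simple graphs, and $A$ is decomposable. By (a), $A+H=H'+\sum_j(T_j+P_j)$ is decomposable too.
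\end{proof}

\subsection{Finding switchers}
Let $\theta:=1/(\chi+1)$. For the rest of the section we assume that $n$ is large and that one of the following holds:
\begin{equation}\label{eq:deg}
\chi=2\text{ and }\delta(G)\ge(2n-1)/3;\qquad\chi\ge3\text{ and }\delta(G)\ge(1-\theta)n+C.
\end{equation}
Here $C$ is large in terms of $F$ and $|W|$. In both cases,
\begin{equation}\label{eq:common}
\text{any $\chi$ vertices have at least $\theta n/2$ common neighbours outside $W$.}
\end{equation}

Operation (O1) follows at once. By \eqref{eq:common} and Lemma~\ref{lem:box}, there is a complete $\chi$-partite graph outside $W$ with classes of size $f$, all but one of which lie in $N(v)\cap N(v')$. Embed $F\setminus\{u\}$ in it, using the remaining class for the colour of $u$. Both $v$ and $v'$ can play the role of $u$, so this graph is the required switcher.

For (O3), fix $v,v'\in W$ and let $V':=(N(v)\cap N(v'))\setminus W$. Call distinct $y,y'\in N(v)\cap N(v')$ \emph{$t$-linked} if there are disjoint $t$-sets $X_1,\dots,X_{\chi-2}\subseteq V'$ which are completely joined to each other and to $y,y'$. When $\chi=2$, all pairs are linked.

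\begin{lemma}\label{lem:switch}
If $1/t\ll1/f$ and $y,y'$ are $t$-linked, then $vyv'-vy'v'$ has a switcher in which $\{v,v',y,y'\}$ is independent. It has at most $2f^2$ other vertices, all outside $W$.
\end{lemma}

\begin{proof}
Choose one vertex from each $X_i$, giving a set $X$. Then choose, outside $W$, a common neighbour $z$ of $X\cup\{v,v'\}$, a common neighbour of $X\cup\{z,y\}$ and a common neighbour of $X\cup\{z,y'\}$. By \eqref{eq:common} each of the last three choices can be made in $\theta n/2$ ways. Lemma~\ref{lem:box} lets us shrink the $X_i$ and find further sets $Z,Y,Y'$, all disjoint, of size $2f^2$ and avoiding $y,y'$, with the following properties:
\begin{itemize}
\item $Z$ is completely joined to $v$, $v'$ and the $X_i$;
\item $Y$ is completely joined to $y$, $Z$ and the $X_i$;
\item $Y'$ is completely joined to $y'$, $Z$ and the $X_i$.
\end{itemize}

Colour $F$ properly so that some edge $uu'$ has colours $\chi$ and $\chi-1$, respectively. Identify $S:=N_F(u)$ with a subset of $\mathbb Z_f$ so that $u'=0$. In $S\times\mathbb Z_f$ consider the sets
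$$S_i:=\{(s,i):s\in S\},\qquad S_i':=\{(s,i+s):s\in S\}\qquad(i\in\mathbb Z_f).$$
Any two of these $2f$ sets share at most one point. Extend each to a copy of $F\setminus\{u\}$ using private vertices. These copies are edge-disjoint.

Map $(0,0)$ to $y$ in the copy on $S_0$ and to $y'$ in the copy on $S_0'$. Map all other vertices injectively, sending colour $j\le\chi-2$ to $X_j$ and colour $\chi-1$ to $Z$. Colour $\chi$ is sent to $Y$ for the copies on the $S_i$, and to $Y'$ for those on the $S_i'$. Let $T$ consist of these copies and all edges from $v$ and $v'$ to the image of $(S\times\mathbb Z_f)\setminus\{(0,0)\}$.

Completing the copies on the $S_i$ by $v$ and those on the $S_i'$ by $v'$ decomposes $T+vy+v'y'$. Exchanging $v$ and $v'$ decomposes $T+v'y+vy'$.
\end{proof}

This gives (O3) for $\chi=2$. For larger $\chi$ we need a chain of linked pairs.

\begin{lemma}\label{lem:chain}
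Let $\chi\ge3$ and $1/C\ll1/t,1/|W|$. Any two distinct $y,y'\in N(v)\cap N(v')$ are joined by a chain of $t$-linked pairs whose interior vertices lie in $V'$ and whose length is bounded in terms of $\chi$.
\end{lemma}

\begin{proof}
Let $\Delta:=\theta n-C$. Each vertex has at most $\Delta$ non-neighbours, counting itself, and
$$|V'|\ge n-2\Delta-|W|\ge(\chi-1)\Delta+C.$$
So any $\chi-2$ vertices have at least $\Delta$ common neighbours in $V'$. It follows that each $y\in N(v)\cap N(v')$ has $\Omega_\chi(n^{\chi-2})$ cliques of order $\chi-2$ in $N(y)\cap V'$, each with at least $\Delta$ common neighbours in $V'$. By averaging and Lemma~\ref{lem:box}, $y$ is $t$-linked to at least $\gamma n$ vertices of $V'$, where $\gamma=\gamma(\chi)>0$. It therefore suffices to show that the graph of linked pairs on $V'$ is connected, since its diameter is then at most $3/\gamma$.

Suppose instead that $V'$ splits into sets $Y_1,Y_2$, each of size at least $\gamma n$, with no linked pair between them. Let $1/C\ll1/s\ll1/t$. We choose disjoint $s$-sets $X_1,\dots,X_{\chi-1}\subseteq V'$ with $X_1\subseteq Y_1$ and $X_2\subseteq Y_2$. If $\chi=3$, they are arbitrary. If $\chi\ge4$, the larger of $Y_1,Y_2$ has size at least $3\Delta/2$, so $e(Y_1,Y_2)=\Omega(n^2)$. Each of these edges lies in $\Omega(n^{\chi-3})$ copies of $K_{\chi-1}$ in $V'$. So in this case we can choose the $X_i$ to be completely joined to each other.

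For $w\in V'$ let $p_i(w):=|N(w)\cap X_i|/s$. Then
$$\sum_{w\in V'}\Big(1-\sum_{i=1}^{\chi-1}(1-p_i(w))\Big)\ge|V'|-(\chi-1)\Delta\ge C.$$
Thus at least $C$ summands are positive. For each such $w$, all the $p_i(w)$ are positive, and all but at most one exceed $1/2$. By the pigeonhole principle there is a set $X$ of $t$ such vertices, outside the $X_i$, which have the same neighbourhood $X_i'$ in each $X_i$. The $X_i'$ are non-empty, and all but at most one have size at least $t$.

Take $y_1\in X_1'$ and $y_2\in X_2'$. If $|X_i'|\ge t$ for all $i\ge3$, then $X,X_3',\dots,X_{\chi-1}'$ show that $y_1,y_2$ are linked. Otherwise we may assume that $X_3'$ is the small set, and we take $y_3\in X_3'$. Then $y_3$ is linked to $y_1$ through $X,X_2',X_4',\dots,X_{\chi-1}'$, and to $y_2$ through $X,X_1',X_4',\dots,X_{\chi-1}'$. Either way we have a contradiction.
\end{proof}

The length of the chain does not depend on $t$. So for $t$ large in terms of $F$, its pairs remain $(t/2)$-linked while we add the chain to $W$ and apply Lemma~\ref{lem:switch} to each pair in turn. This gives (O3).

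\subsection{Triples of vertices}
If $x,y,z$ have a common neighbour $w\notin W$, then the cherries $xwy$, $ywz$, $zwx$ achieve (O2). By \eqref{eq:common} this settles the case $\chi\ge3$.

\begin{lemma}\label{lem:triple}
Operation {\rm(O2)} is available if $\delta(G)\ge(2n-1)/3$.
\end{lemma}

\begin{proof}
Any two vertices have at least $n/4$ common neighbours. So there are at least $n^3/64$ walks of length two from $N(x)\cap N(y)$ to $N(x)\cap N(z)$. Hence some $x'\notin W$ has at least $n/128$ neighbours in each of these sets. We have
$$\triangle(x,y,z)=\triangle(x',y,z)+\triangle(x,y,x')+\triangle(x,x',z),$$
and the last two triples each have $n/128$ common neighbours. Replace $y$ and then $z$ in the same way. This writes $\triangle(x,y,z)$ as $\triangle(x',y',z')$, for distinct $x',y',z'\notin W$, plus six terms whose triples have $n/128$ common neighbours. We treat $x',y',z'$ first, while all edges at these vertices are still new. The other six terms are then immediate.

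If $x',y',z'$ have any common neighbour, use it as above. If not, their three non-neighbourhoods cover $V(G)$, and each has size at most $(n+1)/3$. So at most one vertex is covered more than once. If two of $x',y',z'$ were non-adjacent, both would be covered twice. Thus $x'y'z'$ is a triangle, and we use the cherries $x'z'y'$, $y'x'z'$ and $z'y'x'$. Their sum is zero, their negative edges are distinct and their total type is $\triangle(x',y',z')$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bip} and~\ref{thm:all}]
By Proposition~\ref{prop:lower}(i), it suffices to decompose $G$. For bipartite $F$, Theorem~\ref{thm:all} follows from Theorem~\ref{thm:bip}, so we may assume \eqref{eq:deg}. Choose
$$1/n\ll1/C\ll1/L\ll1/m'\ll\mu\ll\eps,1/f.$$
Then $\delta(G)\ge(\delta_0+6\mu)n$, so $G$ has a $(\delta_0+5\mu,\mu,m)$-vortex $U_0,\dots,U_\ell$ as in Lemma~\ref{lem:vortex}(i). Let $U_j$ be its last set of size at least $L$.

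Starting with $W=U_j$, apply Lemma~\ref{lem:abs} in turn to every $F$-divisible subgraph of $G[U_\ell]$. We obtain edge-disjoint absorbers. Their union $A^*$ has at most $\mu L$ edges, none of them inside $U_j$. So our sequence is a $(\delta_0+4\mu,\mu,m)$-vortex in the $F$-divisible graph $G-A^*$. By Lemma~\ref{lem:vortex}(ii), $G-A^*-H$ is decomposable for some $H\subseteq G[U_\ell]$. Then $H$ is $F$-divisible, so $A^*\cup H$ is decomposable as well.
\end{proof}

\section{Bipartite graphs with coprime degrees}\label{sec:coprime}

From now on $F$ is bipartite and $\gcd(F)=1$. Fix $g\ge1$ such that every integer at least $g$ is a sum of degrees of $F$. An \emph{$F$-star} is a star whose number of leaves is a degree of $F$. Thus every star with at least $g$ edges splits into $F$-stars.

\begin{lemma}\label{lem:stars}
Let $1/n\ll\xi\ll\beta\ll c,1/f$, and let $J$ have at most $n$ vertices and $\delta(J)\ge cn$. Consider $F$-stars which are edge-disjoint from each other and from $J$. Suppose that the leaves of each star have $cn$ common neighbours in $J$, and that each vertex is a leaf of at most $\xi n$ stars. Then the stars extend to edge-disjoint copies of $F$, using a subgraph of $J$ of maximum degree at most $\beta n$. Each star is extended within the component of $J$ containing its leaves.
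\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:greedy} with the leaves as roots. After the permitted deletions, the leaves of a star have $cn/2$ common neighbours, each of degree at least $cn/2$. So there is a $K_{f,f}$ which avoids the star and has one class in this common neighbourhood. The rest of $F$ embeds in it.
\end{proof}

Call an $n$-vertex graph $G$ an \emph{$\eta$-expander} if
\begin{itemize}
\item $\delta(G)\ge\eta n$;
\item $e(N(x),N(y))\ge\eta n^2$ for every edge $xy$;
\item every partition of $V(G)$ into two sets of size at least $\eta n/2$ has at least $\eta^3n^2$ crossing edges.
\end{itemize}
The following theorem is proved in Section~\ref{sec:exp}.

\begin{theorem}\label{thm:exp}
Let $1/n\ll\eta,1/f$. Every $\eta$-expander $G$ on $n$ vertices with $e(F)\mid e(G)$ is decomposable.
\end{theorem}

In view of Proposition~\ref{prop:lower}(iii), Theorem~\ref{thm:coprime} follows from the next lemma.

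\begin{lemma}\label{lem:upper}
Let $1/n\ll1/C\ll1/f$ and $D:=C(1+\ex(n,\cE_F)/n)$. Every $n$-vertex graph $G$ with $\delta(G)\ge n/2+D$ and $e(F)\mid e(G)$ is decomposable.
\end{lemma}

For the proof, put $h:=g+e(F)$ and choose
$$1/C\ll1/C_2\ll\eta\ll\beta\ll1/C_1\ll c\ll1/h,1/f.$$

\subsection{Case distinction}
Suppose that $e(S,T)\ge\eta n^2$ for all sets $S,T$ of size $\lceil n/2\rceil$. Then $G$ is an $\eta$-expander. Indeed, the third condition follows from the minimum degree when the smaller set has at most $(1/2-\eta/4)n$ vertices, and from our assumption otherwise. So Theorem~\ref{thm:exp} applies.

We may therefore assume that $e(S,T)<\eta n^2$ for two such sets. Let $I:=S\cap T$. At most $|I|$ vertices lie outside $S\cup T$, so $|I|(n/2-|I|)\le2\eta n^2$. Hence $|I|\le8\eta n$ or $|I|\ge n/2-8\eta n$. In the first case $e(S,V(G)\setminus S)\le9\eta n^2$, and we say that $G$ is \emph{close to two cliques}. In the second case $e(G[S])\le9\eta n^2$, and we say that $G$ is \emph{close to bipartite}.

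Given a partition of $V(G)$ into two sides, the \emph{target} of a vertex is its own side in the first case and the opposite side in the second. A \emph{main pair} consists of a vertex and another vertex in its target. For the partition given by $S$, the minimum degree shows that at most $20\eta n^2$ main pairs are non-edges. Move each vertex with fewer than $n/4$ neighbours in its target to the other side. This moves $O(\eta n)$ vertices and gives a partition $A,B$ such that
\begin{itemize}
\item $|A|,|B|=n/2\pm\sqrt\eta n$, and at most $\sqrt\eta n^2$ main pairs are non-edges;
\item the graph $J$ of edges which are main pairs has $\delta(J)\ge n/5$.
\end{itemize}
Let $M:=G-J$. Note that all $M$-neighbours of a given vertex have the same target. Choose $A$ to be the smaller side if $G$ is close to two cliques, and the larger side otherwise. Then every vertex of $A$ has $M$-degree at least $D$.

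Call a vertex \emph{high} if its $M$-degree is at least $C_2$, and \emph{low} otherwise. Call it \emph{typical} if it has at most $\beta n$ non-neighbours in its target. The set $Z$ of atypical vertices has size at most $\eta^{1/3}n$. Each of them has $M$-degree at least $3\beta n/4$, and so is high.

\subsection{Reserving stars}
For every high vertex $x$ we reserve $h$ edges of $M$ at $x$ whose other ends have at least $cn$ common neighbours in $J$. We require these stars to be edge-disjoint, with each vertex a leaf of at most $\eta n+1$ of them.

To find them, orient $M$ so that each vertex has out-degree at least half its degree, rounded down. Treat the high vertices in turn. At any time at most $h/\eta$ vertices have been chosen as a leaf $\eta n$ times, so $x$ has $C_1$ other out-neighbours. By convexity, $h$ of these have $cn$ common neighbours in $J$.

If $G$ is close to two cliques, we make one special choice first, and keep its $h$ edges out of the other stars. The typical vertices of $A$ send at least $Cn/3$ edges to $B$, and at most $C_2n$ of these end at low vertices. So some typical $x_0\in A$ has $C_1$ high neighbours in $B$. We choose the leaves of its star among them.

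\subsection{Edges between low vertices}
An edge of $M$ with two low ends can exist only if $G$ is close to bipartite, and it then lies in $B$. There are at most $C_2n$ such edges. We cover them one at a time by edge-disjoint copies of $F$. Call an edge \emph{free} if it is neither reserved nor yet covered. We avoid vertices of $A$ which already lie in $\eta n$ copies; there are at most $fC_2/\eta$ of these \emph{full} vertices. We also keep each vertex of $B$ in at most $12fC_2$ copies.

Let $uv$ be the next edge, and write $|A|=n/2+a$. Let $K_u$ be the set of vertices of $A$ not joined to $u$ by a free edge, and define $K_v$ similarly. Since $u$ and $v$ are low and have lost only $O(f^2C_2)$ edges, we have $|K_u|,|K_v|\le a$. Put $k:=|K_u\cap K_v|$. Then at most $2(a-k)$ vertices lie in exactly one of $K_u,K_v$. Also,
\begin{equation}\label{eq:inside}
\text{each vertex of $A$ has at least $D+a-k$ neighbours in $A\setminus(K_u\cap K_v)$.}
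\end{equation}
Let $A':=A\setminus(K_u\cup K_v)$, and let $Z'$ be the set of vertices in $A\setminus(K_u\cap K_v)$ of $M$-degree at least $\beta n/2$.

Suppose first that $|Z'|\ge\sqrt C$. By symmetry, we may assume that at least $\sqrt C/3$ vertices of $Z'$ are not full and lie outside $K_v$. Each has at least $\beta n/4$ free edges to non-full vertices of $A'$. By convexity, there is a free $K_{f,f}$ between these two sets. Together with $u$ and $v$ it forms a free $K_{f+1,f+1}$, which contains a copy of $F$ through $uv$.

Now suppose that $|Z'|<\sqrt C$. Let $A''$ be the set of non-full vertices of $A'\setminus Z'$. These vertices are typical, and $|A''|\ge n/3$. By \eqref{eq:inside}, the degree sum of $G[A'']$ is at least
$$|A''|\big(D+a-k-\sqrt C-fC_2/\eta\big)-2(a-k)\cdot\beta n/2\ge Dn/4.$$
Only $O(f^2C_2n)$ edges are not free, so $A''$ spans at least $Dn/10>\ex(n,\cE_F)$ free edges. Hence it contains a free copy of $F\setminus Y$, including any isolated vertices, for some set $Y$ spanning exactly one edge. Map this edge to $uv$. The vertices chosen in $A''$ have at least $n/3$ common neighbours in $B$ along free edges, and at most $n/10$ vertices lie in $10fC_2$ earlier copies. So the rest of $Y$ can be placed in $B$ as required.

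\subsection{Covering the other edges}
\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Carry out the steps above. Each $z\in Z$ still has at least $\beta n/2$ free edges of $M$ to typical vertices. So we can put each free edge $zz'$ of $M[Z]$ into its own $F$-star, with centre $z$ and all leaves other than $z'$ typical. Each vertex is a leaf of at most $|Z|$ of these stars.

From the remaining free edges of $M$, greedily remove copies of $F$ until $o(n^2)$ edges are left. Assign each of these edges to a high end, as follows. If it has an atypical end, choose that end. Otherwise choose a high end, taking one of larger remaining degree if both are high. In all cases the other end is typical. Each vertex is the other end of at most $|Z|+C_2+o(n)$ edges.

Each high vertex now owns a star, made of its reserved edges and the edges assigned to it. Any $f$ of its leaves have at least $cn/2$ common neighbours in the uncovered part of $J$, because the leaves which were not reserved are typical. The star has at least $g$ edges, so it splits into $F$-stars. By Lemma~\ref{lem:stars}, all our $F$-stars extend to copies of $F$, using a subgraph of $J$ of maximum degree at most $\beta n$. This covers $M$. The uncovered graph $J'\subseteq J$ has minimum degree at least $n/6$ and misses at most $\beta n^2$ main pairs.

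If $G$ is close to bipartite, then $J'$ is a $(1/100)$-expander, and Theorem~\ref{thm:exp} finishes the proof.

If $G$ is close to two cliques, we adjust the stars before splitting them. An $F$-star with centre in $B$ and $d$ leaves is extended using $e(F)-d$ edges of $J[A]$. One with centre in $A$ uses no such edges. So, modulo $e(F)$, the number of edges used in $J[A]$ is minus the number of edges in stars with centre in $B$. We may reassign up to $e(F)$ reserved edges from $x_0$ to their other ends, since these ends are high, $x_0$ is typical, and $x_0$ keeps at least $g$ edges. In this way we ensure that $e(F)$ divides $e(J'[A])$, and hence also $e(J'[B])$. Both graphs are $(1/100)$-expanders, so Theorem~\ref{thm:exp} decomposes them.
\end{proof}

\section{Decompositions of bipartite graphs}\label{sec:pair}

In a bipartite graph, the \emph{relative degree} of a vertex or set is the proportion of the opposite class joined to all of it. Call a bipartite graph with classes $A,B$ \emph{$(\eps,d)$-dense} if all vertices have relative degree at least $d$, and $e(X,Y)\ge d|X||Y|$ for all $X\subseteq A$, $Y\subseteq B$ with $|X|\ge\eps|A|$ and $|Y|\ge\eps|B|$. This property is preserved by adding edges. For each such $Y$, fewer than $\eps|A|$ vertices have fewer than $d|Y|$ neighbours in $Y$. Iterating, we see that if $\eps\ll d,1/k$, then for every vertex $y$,
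\begin{equation}\label{eq:tuples}
\begin{gathered}
\text{all but a $2k\eps$-proportion of the $k$-sets $S$ in the class of $y$}\\
\text{are such that $S\cup\{y\}$ has relative degree at least $d^{k+1}$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:pair}
Let $1/n\ll\eps\ll d,1/f$. Every $(\eps,d)$-dense graph $G$ with classes of size between $n/2$ and $n$ and with $e(F)\mid e(G)$ is decomposable.
\end{lemma}

We need two preparatory results. The first will split all the edges at a vertex into $F$-stars.

\begin{prop}\label{prop:split}
Let $Y$ be a sufficiently large set. Suppose some of its subsets are called good, and that subsets of good sets are good. Suppose that for each $y\in Y$, the set $S\cup\{y\}$ is good for all but a $1/(8g)$-proportion of the $g$-sets $S\subseteq Y$. Then $Y$ can be partitioned into good sets whose sizes are degrees of $F$.
\end{prop}

\begin{proof}
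Choose $p:=\lfloor|Y|/g\rfloor$ disjoint $g$-sets at random. With high probability, for every $y$ at most $p/(4g)$ of them fail to form a good set with $y$. In particular at most $p/(4g)$ are not good, and we discard these. At most $p/4+g$ elements are now uncovered, and each forms a good set with at least $p/2$ of the remaining sets. Add them greedily to distinct sets. This partitions $Y$ into good sets of size $g$ or $g+1$, which we split further.
\end{proof}

The second result controls the degrees in an approximate decomposition. The idea of letting each vertex be bad only once comes from \cite{GKLMO,T}.

\begin{prop}\label{prop:approx}
Let $1/n\ll\rho,c,1/f$, where $\rho<1$. Let $J$ be bipartite with classes $X,Y$ of size at most $n$, and suppose each vertex of $X$ has degree at least $cn$. Then $J$ has edge-disjoint copies of $F$ which leave at most $\rho n$ edges uncovered at each vertex of $Y$.
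\end{prop}

\begin{proof}
Split $X$ into $\lceil2/\rho\rceil$ nearly equal parts, and treat the graphs between these parts and $Y$ in turn. Call $y\in Y$ \emph{bad} for a part if at least $\rho^2n/10$ of its edges to that part remain uncovered. Suppose that the set $Y_0$ of vertices which were bad for earlier parts has size $o(n)$.

While some $y\in Y_0$ has $\rho^2n/10$ uncovered edges to the current part, cover one of them by a copy of $F$ in the current graph. This is possible. Indeed, at most $|Y_0|n=o(n^2)$ copies are chosen in this way, so the other ends of these edges still meet $\Omega(n^2)$ uncovered edges. Among these there is a $K_{f,f}$, to which we can add $y$. Afterwards, greedily cover all but $o(n^2)$ edges of the current graph. Only $o(n)$ vertices are bad for this part, and none of them lies in $Y_0$.

So each vertex is bad at most once, which gives the required bound.
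\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Choose $\eps\ll1/m\ll\gamma\ll\rho\ll\beta\ll\mu\ll d,1/f$. Define induced subgraphs $G=G_0\supseteq G_1\supseteq\dots\supseteq G_\ell$ by replacing the two classes alternately with a random subset of proportion $\mu$, rounded down. Stop when both classes have size between $m$ and $m/\mu^3$. With probability at least $1/2$, the following hold:
\begin{enumerate}[(i)]
\item every vertex of $G_i$ has relative degree at least $d/2$ in $G_i$;
\item for every vertex $y$ of $G_i$, all but a $\gamma$-proportion of the $g$-sets $S$ in its class of $G_i$ are such that $S\cup\{y\}$ has relative degree at least $d^{g+1}/2$ in $G_i$;
\item each class of $G_\ell$ has relative degree at least $2\eps$ in $G$.
\end{enumerate}
Indeed, by \eqref{eq:tuples} and concentration, (i) and (ii) fail for a given $i$ with probability exponentially small in $|G_i|$. Property (iii) follows from \eqref{eq:tuples}, since $\eps\ll1/m$.

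Let $G_j$ be the first of these graphs with at most $\sqrt n$ vertices. By (iii), outside $G_j$ there is a complete bipartite graph $K$ of arbitrarily large constant size, each class of which is completely joined to the opposite class of $G_\ell$. We apply the bipartite form of Lemma~\ref{lem:abs} in $G[V(G_\ell)\cup V(K)]$, starting with $W=V(G_\ell)$. Here each vertex outside $W$ is adjacent to the whole opposite class. So the constructions for (O1)--(O3) in Section~\ref{sec:abs} are available, with (O2) given by a common neighbour. We obtain edge-disjoint absorbers for all $F$-divisible subgraphs of $G_\ell$, and set them aside. They have bounded size and contain no edge of $G_j$, so their effect on each $G_i$ is negligible.

For $i=0,\dots,\ell-1$ in turn, we cover the remaining edges of $G_i-G_{i+1}$. In step $i$ we may also use a subgraph of $G_{i+1}-G_{i+3}$ of maximum degree at most $\beta|G_i|$, where $G_k$ is empty for $k>\ell$. Before step $i$, the graph $G_i$ has thus lost edges only in steps $i-2$ and $i-1$. As $\beta\ll\mu$, this has reduced the relative degrees of vertices in $G_i$ and $G_{i+1}$ by at most $\mu$.

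Let $X:=V(G_i)\setminus V(G_{i+1})$, and let $Y$ be the class opposite to $X$, which is common to $G_i$ and $G_{i+1}$. Reserve each uncovered edge between $X$ and $Y$ with probability $\rho$, and apply Proposition~\ref{prop:approx} to the others. We may then assume that each $x\in X$ has a set $Y_x$ of at least $\rho d|Y|/4$ neighbours along uncovered edges, and that each vertex of $Y$ lies in at most $3\rho|G_i|$ of the sets $Y_x$.

Let $J$ be the uncovered part of $G_{i+1}-G_{i+3}$. Removing $G_{i+3}$ lowers the relative degree of a vertex by at most $\mu$. So (i) and (ii) hold in $J$ with the degree bounds halved. Since $\gamma\ll\rho$, Proposition~\ref{prop:split} splits the uncovered edges at each $x\in X$ into $F$-stars whose leaf sets have relative degree at least $d^{g+1}/4$ in $J$. Lemma~\ref{lem:stars} extends these to copies of $F$, completing step $i$.

Finally we are left with a subgraph of $G_\ell$ whose number of edges is divisible by $e(F)$. It is $F$-divisible, so one of the absorbers deals with it.
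\end{proof}

\section{Decompositions of expanders}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Choose $1/n\ll\eps\ll c\ll d\ll\eta,1/f$. The degree form of the regularity lemma (see~\cite{KS}) gives a partition $V_0,V_1,\dots,V_k$, with $k$ bounded in terms of $\eps$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|$. After deleting at most $(d+\eps)n$ edges at each vertex, the sets $V_1,\dots,V_k$ are independent, and each pair of them is $\eps$-regular of density $0$ or at least $d$.

From each pair $V_i,V_j$ of positive density, omit the vertices of relative degree less than $d-\eps$ in that pair. This leaves a $(2\eps,d/2)$-dense graph $P_{ij}$ on at least a $(1-\eps)$-proportion of each class. Call these graphs \emph{blocks}. An edge of $G$ from $x\in V_0$ to $V_i$, where $i\ge1$, is a \emph{spoke} if $x$ has at least $d|V_i|$ neighbours in $V_i$. Let $L$ consist of all edges which are neither spokes nor in blocks. Then $L$ has maximum degree at most $3dn$. Split $G-L$ uniformly at random into $G_1,G_2,G_3$. We may assume that:
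\begin{enumerate}[(i)]
\item for every $xy\in L$, $G_1$ has at least $\eta n^2/30$ paths of length three from $x$ to $y$;
\item each $P_{ij}\cap G_t$ is $(2\eps,d/8)$-dense;
\item if $x\in V_0$ has spokes to $V_i$, then at least $d|V_i|/4$ of them lie in $G_3$.
\end{enumerate}

We first cover $L$ using $G_1$. By (i) and Lemma~\ref{lem:box}, each edge of $L$ lies in a $K_{f,f}$ whose other edges are in $G_1$. This remains true after the deletions in Lemma~\ref{lem:greedy}, with $\beta=\eta/1000$. So that lemma covers $L$ by edge-disjoint copies of $F$.

Next we cover the remaining spokes. Let $J$ be the union of the graphs $P_{ij}\cap G_2$. Each $y\in V_i$ with $i\ge1$ lies in at least $\eta k/2$ blocks, so $\delta(J)\ge cn$. Apply \eqref{eq:tuples} to each of these blocks and use Markov's inequality. This shows that for all but an $O(g\eps)$-proportion of the $g$-sets $S\subseteq V_i$, the set $S\cup\{y\}$ has $cn$ common neighbours in $J$. By (iii) and Proposition~\ref{prop:split}, the uncovered spokes from each $x\in V_0$ to each $V_i$ split into $F$-stars whose leaves have $cn$ common neighbours in $J$. Each vertex is a leaf of at most $|V_0|\le\eps n$ stars. So Lemma~\ref{lem:stars} extends them to copies of $F$.

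All uncovered edges now lie in blocks. Let $R$ be the graph on $\{1,\dots,k\}$ whose edges are the pairs $ij$ for which $P_{ij}$ exists. Each component of $R$ accounts for at least $\eta n/2$ vertices of $G$, and fewer than $\eta^3n^2$ edges of $G$ lie outside the blocks. So $R$ is connected.

Let $P_{ij}$ and $P_{ij'}$ be distinct blocks, and let $u\in V(F)$. By (ii) and \eqref{eq:tuples}, there are $f$ vertices in $V_i$ with linearly many common $G_3$-neighbours in both blocks. So $G_3$ has a copy of $F$ with $u$ in $V_j$, the opposite class of $F$ in $V_i$, and all other vertices in $V_{j'}$. It uses exactly $d_F(u)$ edges of $P_{ij}$, and its other edges lie in $P_{ij'}$. This remains possible after deleting boundedly many edges. As $\gcd(F)=1$, boundedly many such copies make the number of uncovered edges of $P_{ij}$ divisible by $e(F)$.

Do this along a spanning tree of the line graph of $R$, from the leaves towards the root. The last block is then automatically $F$-divisible. The uncovered part of each block contains all but $O(1)$ edges of $P_{ij}\cap G_3$, and so is $(2\eps,d/10)$-dense. Lemma~\ref{lem:pair} decomposes each of them.
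\end{proof}

\section{Concluding remarks}

Among connected bipartite graphs, Theorems~\ref{thm:bip} and~\ref{thm:coprime} leave open those with $\tau(F)=1<\gcd(F)$. Even cycles of length at least six are of this kind. Here $\delta(n,F)=n/2+o(n)$ by Theorem~\ref{thm:old}, but we have not determined the second term. The method of Section~\ref{sec:coprime} does not apply as it stands, because a large star need not split into $F$-stars. It is natural to ask whether the second term is again governed by finitely many Tur\'an numbers.

Theorem~\ref{thm:all} retains a linear error term when $\delta_F^{0+}\ge1-1/(\chi(F)+1)$, as is the case for cliques. For the other graphs with $\chi(F)\ge3$, we do not know whether the constant $C$ can be taken to be zero, as it can for bipartite graphs.

\end{document}
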